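\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Dist}{\operatorname{Dist}}
\newcommand{\git}{/\!\!/}

\begin{document}

\begin{center}
{\LARGE\bf The states of topological $p$-algebra mechanics\\[2mm]
and the octonionic Nahm equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}
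\centerline{\bf\large Abstract}
\bigskip
\noindent
We study the BRST cohomology of the topological $p$-algebra quantum mechanics of Bonelli, Tanzini and Zabzine. For the ordinary Nahm equation, and for all positive definite $p$-algebras with $p\geq3$, we obtain it in closed form. We relate the remaining case, the octonionic Nahm equation, to the Donaldson-Thomas theory of $\C^3$. This gives its equivariant BRST cohomology for every compact connected gauge group, as a sum over embeddings of $su(2)$. It follows that the massive octonionic $SU(N)$ model has a number of supersymmetric ground states exponential in $N$, although its Witten index is $\pm1$. The same growth occurs for the BRST states of the Cayley M2-M5 system with a Lorentzian 3-algebra.

\section{Introduction}

The 3-algebra theory of multiple M2-branes \cite{BL} grew out of the Basu-Harvey equation \cite{BH}, an analogue of the Nahm equation \cite{Nahm} for membranes ending on a five-brane. Bonelli, Tanzini and Zabzine \cite{BTZ} placed both in a single family,
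\begin{equation}\label{nahm}
\dot X^\mu+\frac1{p!}\,\phi^\mu{}_{\nu_1\dots\nu_p}[X^{\nu_1},\dots,X^{\nu_p}]=0~,
\end{equation}
labelled by a $p$-algebra and a vector cross product $\phi$ on $\R^d$. To each member they associated a topological quantum mechanics, obtained by truncating a topological $p$-brane theory. They gave its action and symmetries and proposed it as a way to reach the brane theory at the quantum level. They did not solve the quantum mechanics itself.

Twisted and cohomological 3-algebra models were considered later in \cite{twist}. The case $p=2$, $d=7$ of (\ref{nahm}) is the octonionic Nahm equation \cite{Cherkis}, whose solutions on an interval were related to commuting triples by He \cite{He}. For $p=2$, $d=3$, the Morse theory of the massive equation was studied in \cite{BHP}. We know of no computation of the space of states of the octonionic model.

In this note we take up the quantum theory for all real cross products with $p\geq2$. Our main result is that the octonionic model with a compact connected gauge group $G$ has equivariant BRST cohomology
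\begin{equation}\label{main}
\HH_G\;\cong\;\bigoplus_{\rho}\,H^*(BC_\rho)\,[\,-3\dim G-4\rk C_\rho\,]~.
\end{equation}
The sum is over conjugacy classes of homomorphisms $\rho:su(2)\to\g$, including zero. The group $C_\rho\subset G$ is the centralizer of $\rho$, and $[-k]$ raises the degree by $k$. The ordinary BRST cohomology $\HH$ is the state space of the model of \cite{BTZ}, and it is also the space of exact ground states after a mass deformation. For $G=SU(N)$ we prove
\begin{equation}\label{bounds}
\frac{(9/2)^{N/4}}{32N}\;\leq\;\dim\HH\;\leq\;3^{N-1}~.
\end{equation}
By contrast, the ordinary Nahm model has one state for every $G$. For $p\geq3$ we find $\HH$ exactly for every positive definite $p$-algebra.

The key step converts the real $G_2$ problem into one about the complex potential $\mathrm{Tr}\,Z_1[Z_2,Z_3]$. There we use cohomological Donaldson-Thomas theory \cite{KS,DM}, in the form established for reductive groups in \cite{Hen,BDIKP}. For unitary groups the BPS sheaves of this potential were found by Davison \cite{Dav}, and their versions with nilpotent support are studied in \cite{HenNil}. For general $G$ we derive the multiplicities that we need.

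Section \ref{sec:qm} sets up the quantum mechanics and expresses its states through the topology of a cone. Section \ref{sec:oct} proves (\ref{main}). Section \ref{sec:ex} treats the Nahm equation, the counting of octonionic states and the M2-M5 system. Section \ref{sec:end} lists what remains open. Appendix \ref{app:A} contains the analytic proofs, and Appendix \ref{app:B} states the geometric results that we quote.

\section{Topological $p$-algebra quantum mechanics}\label{sec:qm}

Let $V$ be a finite dimensional $p$-algebra, $p\geq2$, with an invariant inner product $\langle~,~\rangle$. We take it positive definite unless stated otherwise. By \cite{BG}, $\phi$ is a volume form ($d=p+1$), the $G_2$ form ($p=2$, $d=7$) or the Cayley form ($p=3$, $d=8$). The model of \cite{BTZ} is the $N=2$ quantum mechanics on $E=\R^d\otimes V$ with superpotential
\begin{equation}
W(X)=\frac1{(p+1)!}\,\phi_{\nu_0\dots\nu_p}\langle X^{\nu_0},[X^{\nu_1},\dots,X^{\nu_p}]\rangle~,
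\end{equation}
so that (\ref{nahm}) reads $\dot X=-\nabla W$. As in \cite{Witten}, wave functions are differential forms on $E$, the fermion number is the form degree, and the BRST charge is $Q=\dd+\dd W\wedge$.

Since $W$ has flat directions, the behaviour at infinity must be specified. We use the space $\Sw(E)$ of forms with Schwartz coefficients and define
\begin{equation}
\HH=H^*(\Sw(E),Q)~.
\end{equation}
All cohomology has complex coefficients.

For $p=2$, $V$ is the Lie algebra $\g$ of a compact connected group $G$. We write $n=\dim G$ and $r=\rk G$. The gauge field of \cite{BTZ} restricts wave functions to be $G$-invariant. This does not change $\HH$, because the generators of $G$ are the $Q$-exact operators $\{Q,\iota_\xi\}$, $\xi\in\g$.

One can also keep $\xi$ as the ghost for ghost of topological gauge theory \cite{BKS}, with degree two. The cohomology of $Q-\iota_\xi$ on invariant polynomial maps $\g\to\Sw(E)$ is the equivariant state space $\HH_G$. It is a module over the ring of observables $R=H^*(BG)$. The two state spaces are related by the standard spectral sequences \cite{GKM}
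\begin{equation}\label{ss}
R\otimes\HH\;\Longrightarrow\;\HH_G~,\qquad \mathrm{Tor}^R(\HH_G,\C)\;\Longrightarrow\;\HH~.
\end{equation}

We also consider the massive superpotential $W_m=W-\frac m2|X|^2$, $m\geq0$, with charge $Q_m$. For $m=1/(p-1)$ its critical points are the residues of the poles of (\ref{nahm}), that is, the generalized fuzzy geometries of \cite{BTZ}. Put
\[
E_-=\{W\leq0\}~,\qquad E_+=\{W>0\}~.
\]

\begin{proposition}\label{cone}
For every $m\geq0$ the cohomology of $Q_m$ on $\Sw(E)$ is the compactly supported cohomology $H^*_c(E_-)$. For $p=2$ one also has $\HH_G\cong H^*_{c,G}(E_-)$ as $R$-modules.
\end{proposition}

\begin{proposition}\label{mass}
Let $p=2$ and $m>0$, or let $p=3$ and $m$ be sufficiently large. Then the Hamiltonian $\{Q_m,Q_m^\dagger\}$ has discrete spectrum on $L^2$ forms, and its kernel is isomorphic to $\HH$.
\end{proposition}

Both are proved in Appendix \ref{app:A}. The first is a variant of a theorem of Braverman and Braverman on tempered currents \cite{BB}. The second shows that $\HH$ counts normalizable vacua, with all tunnelling effects included.

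We will use three consequences of Proposition \ref{cone}. First, if $W\neq0$, the exact sequence of $E_-\subset E$ and Poincar\'e duality on $E_+$ give
\begin{equation}\label{dual}
\HH^k\cong\widetilde H_{\dim E-k-1}(E_+)~.
\end{equation}
For $p=2$ a maximal torus acts on $E_+$ without fixed points. So $E_+$ has Euler characteristic zero and the Witten index is $(-1)^{\dim E}$.

Second, suppose that $W=\langle x,\mathcal D(y)\rangle+W_0(y)$ with $x\in\R^a$. Over the points where $\mathcal D(y)\neq0$, the fibre of $E_-$ is a closed half-space, which has no compactly supported cohomology. Therefore
\begin{equation}\label{linear}
\HH^k\cong H_c^{k-a}\big(\{y:\ \mathcal D(y)=0,\ W_0(y)\leq0\}\big)~,
\end{equation}
and the same holds equivariantly.

Third, $\HH$ is multiplicative under direct sums of $p$-algebras. For $W=W_1+W_2$, the complement of $\{W_1\leq0\}\times\{W_2\leq0\}$ in $E_-$ is the disjoint union of $\{0<W_1\leq-W_2\}$ and $\{0<W_2\leq-W_1\}$. By homogeneity the first set is $\{W_1=1\}\times\{W_2<0\}\times(0,1]$, so it has no compactly supported cohomology. The same holds for the second, and the K\"unneth formula applies. An abelian summand contributes one state, of top degree.

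\section{The octonionic theory}\label{sec:oct}

In this Section $p=2$, $d=7$ and $V=\g$.

\begin{theorem}\label{thm}
For every compact connected $G$, the isomorphism (\ref{main}) of graded vector spaces holds.
\end{theorem}

We first replace $W$ by a holomorphic superpotential. We then decompose the resulting cohomology according to Levi subgroups, and finally determine the multiplicities. The labels (B1)--(B5) refer to Appendix \ref{app:B}.

\subsection{From $G_2$ to $\C^3$}

Choose coordinates in which
\[
\phi=(e^{12}+e^{34}+e^{56})\wedge e^7+\Rea\,(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6)~,
\]
and put $Z_a=X^{2a-1}+iX^{2a}\in\g_\C$ for $a=1,2,3$. Extending the inner product complex bilinearly, we have
\begin{equation}
W=\langle X^7,\mathcal D\rangle+\Rea w~,\qquad \mathcal D=\sum_a[X^{2a-1},X^{2a}]~,\qquad w=\langle Z_1,[Z_2,Z_3]\rangle~.
\end{equation}
This is the splitting into D-term and F-term familiar from quiver quantum mechanics, see e.g.\ \cite{GY}. Up to a constant factor, $\mathcal D$ is the moment map of $G$ on $\g_\C^3$. By (\ref{linear}),
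\begin{equation}
\HH_G^k\cong H^{k-n}_{c,G}\big(\{\mathcal D=0,\ \Rea w\leq0\}\big)~.
\end{equation}

Let $\GG$ be the complexification of $G$ and let $M=\g_\C^3\git\GG$ be the affine quotient. Let $\pi:[\g_\C^3/\GG]\to M$ be the projection from the quotient stack, and put $\PP=\pi_*\C[2n]$. All functors are derived. Thus the sections of $\PP$ over an open set compute the equivariant cohomology of its preimage in $\g_\C^3$, shifted by $2n$. By (B1) this preimage can be replaced by its intersection with $\mathcal D^{-1}(0)$, and $\mathcal D^{-1}(0)$ is proper over $M$. The function $w$ descends to $M$, so proper base change gives
\begin{equation}\label{half}
\HH_G^k\cong H_c^{k-3n}\big(\{\Rea w\leq0\}\subset M,\ \PP\big)~.
\end{equation}

Now let $\F=\varphi_w\PP$ be the complex of vanishing cycles, normalized as in (B2). We claim that
\begin{equation}\label{van}
\HH_G^k\cong H_c^{k-3n}(M,\F)~.
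\end{equation}
By Verdier duality, the dual of the right side of (\ref{half}) is the cohomology of $\mathbb D\PP$ with support in $\{\Rea w\leq0\}$. Positive dilations preserve this set and $\PP$, and they contract $M$ to its vertex. So this cohomology equals the stalk at the vertex of $\Gamma_{\{\Rea w\leq0\}}\mathbb D\PP$, which is by definition the stalk of $\varphi_{-w}\mathbb D\PP$. Contracting once more, the stalk equals $H^*(M,\varphi_{-w}\mathbb D\PP)$. This is dual to $H_c^*(M,\varphi_{-w}\PP)$, because vanishing cycles commute with duality. Rotating the half-plane identifies $\varphi_{-w}$ with $\varphi_w$, and (\ref{van}) follows. All these identifications commute with the action of $R$.

\subsection{Decomposition by Levi subgroups}\label{sec:levi}

For a Levi subgroup $L\subset\GG$, let $\lv$ be its Lie algebra and $\z_L$ the centre of $\lv$. Put
\[
r_L=\dim\z_L~,\qquad \Gamma_L=N_\GG(L)/L~,\qquad S_L=\mathrm{Sym}(\z_L^*)~,
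\]
with the generators of $S_L$ in degree two. Define $M_L$ and $\F_L$ as above, with $L$ in place of $\GG$, and let $g_L:M_L\to M$ be the natural finite map. The BPS sheaf of $L$ is the perverse sheaf $\mathcal B_L=\varphi_w\,IC_{M_L}$. Applying $\varphi_w$ to the integrality theorem (B3) gives
\begin{equation}\label{int}
\F\cong\bigoplus_L\big(g_{L*}\mathcal B_L\otimes S_L\otimes\mathrm{sgn}_L\big)^{\Gamma_L}[-r_L]~,
\end{equation}
summed over conjugacy classes of Levi subgroups. Applied to the group $L$ itself, this formula shows that $\F_L$ lives in perverse degrees $\geq r_L$ and equals $\mathcal B_L$ in degree $r_L$.

The sheaf $\mathcal B_L$ is supported on $\z_L^3$. This is a case of the support lemma of \cite{Dav,Hen}. We recall the argument, since its local form is needed later.

By (B2), $\F$ is supported on the image of the critical locus of $w$, which consists of commuting triples. A point of this image is represented by a triple $z$ in a Cartan subalgebra, and the stabilizer of $z$ is a Levi subgroup $L$. A slice to the orbit of $z$ is $z+\lv^3\oplus\nu$, where $\nu\subset(\lv^\perp)^3$ has dimension $2(n-\dim L)$. The function $w$ has no terms linear in $\nu$. On the root spaces $\pm\alpha$ of $\lv^\perp$, its Hessian at $z$ is proportional to
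\[
\epsilon^{abc}\,\alpha(z_a)\,y_b^{\alpha}\,y_c^{-\alpha}~.
\]
The kernel of this form consists of the orbit directions $y_a^{\pm\alpha}\propto\alpha(z_a)$, so the Hessian is nondegenerate on $\nu$. Luna's slice theorem and the equivariant Morse lemma then reduce $w$ to $w|_{\lv^3}$ plus a nondegenerate quadratic form. The quadratic form only shifts the vanishing cycles by $\dim\nu$. Hence
\begin{equation}\label{local}
\F\cong\F_L\quad\text{near }z~,
\end{equation}
compatibly with the restriction map $R\to H^*(BL)$. If $L\neq\GG$ then $r_L>r_\GG$, so $\F$ has no part of perverse degree $r_\GG$ near $z$. Thus $\mathcal B_\GG$ is supported on $\z_\GG^3$, and the same holds for each Levi subgroup.

We have $M_L=\z_L^3\times M_{[L,L]}$, and $w$ does not depend on the first factor. Consequently
\[
\mathcal B_L\otimes\mathrm{sgn}_L=\C_{\z_L^3}[3r_L]\otimes V_L
\]
for some finite dimensional representation $V_L$ of $\Gamma_L$, placed in degree zero. Formula (\ref{int}) becomes
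\begin{equation}\label{dec}
\F\cong\bigoplus_L\big(g_{L*}\C_{\z_L^3}[2r_L]\otimes V_L\otimes S_L\big)^{\Gamma_L}~.
\end{equation}
The space $H_c^*(\z_L^3)$ is one dimensional and lies in degree $6r_L$. The group $\Gamma_L$ acts trivially on it, since it acts complex linearly on $\z_L^3$. So (\ref{van}) gives
\begin{equation}\label{almost}
\HH_G\cong\bigoplus_L\,(V_L\otimes S_L)^{\Gamma_L}\,[-3n-4r_L]~.
\end{equation}

\subsection{The multiplicities}

It remains to find $V_L$ together with its $\Gamma_L$-action. Let $\mathfrak c=\g_\C\git\GG$ and let $\chi:M\to\mathfrak c$ record the invariants of $Z_1$. For a point $s\in\mathfrak c$, with inclusion $i_s$, we compute
\[
\Lambda_s=H^0(i_s^!\,\chi_*\F)
\]
in two ways.

First use (\ref{dec}). The push-forward of $\C_{\z_L^3}[2r_L]$ to the first factor is the dualizing complex of $\z_L$, whose costalks are $\C$ in degree zero. The map $\z_L\to\mathfrak c$ is finite. Hence
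\begin{equation}\label{first}
\Lambda_s=\bigoplus_{L'}\Big(\bigoplus_{t\in\z_{L'},\ t\mapsto s}V_{L'}\Big)^{\Gamma_{L'}}~.
\end{equation}

Next use dimensional reduction (B4). It identifies $\Lambda_s$ with the equivariant Borel-Moore homology, in degree $2n$, of
\[
\mathcal C_s=\{(Z_1,Z_2):\ [Z_1,Z_2]=0,\ Z_1\mapsto s\}~.
\]
There are finitely many adjoint orbits over $s$. Over each of them, $\mathcal C_s$ is a vector bundle whose fibre is the centralizer of $Z_1$. Each such piece is irreducible of complex dimension $n$. The homology in question is therefore the top one, and
\begin{equation}\label{second}
\Lambda_s=\C\,[\,\text{adjoint orbits over }s\,]~.
\end{equation}

Now let $s$ vary in the stratum $\z_L^{\rm reg}/\Gamma_L$, where $\z_L^{\rm reg}$ is the connected set of elements whose centralizer is exactly $L$. The action of $\Gamma_L$ on $\z_L^{\rm reg}$ is free. Both computations describe the same complex $\chi_*\F$, so (\ref{first}) and (\ref{second}) agree as local systems on the stratum. For $t\in\z_L^{\rm reg}$ over $s$, the Jordan decomposition gives
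\[
\mathcal C_s=\GG\times_L\{(t+e,y):\ e,y\in\lv,\ e\text{ nilpotent},\ [e,y]=0\}~.
\]
So the family is locally trivial, and the monodromy of (\ref{second}) is the permutation of orbits by $\Gamma_L$.

Let $\Dist L$ be the set of distinguished nilpotent orbits in $\lv$. By (B5), the local system (\ref{second}) is exactly what (\ref{first}) would give if every $V_{L'}$ were the permutation representation $\C[\Dist L']$. In (\ref{first}), only the classes $L'$ contained in $L$ contribute, and $L'=L$ contributes the local system with monodromy $V_L$. All the local systems involved are representations of the finite group $\Gamma_L$, so equal summands can be cancelled. Induction on $\dim L$ gives
\begin{equation}
V_L\cong\C[\Dist L]~.
\end{equation}

Thus $(V_L\otimes S_L)^{\Gamma_L}$ is a sum over the $\Gamma_L$-orbits in $\Dist L$, each term being the invariants of a stabilizer in $S_L$. By (B5) these orbits, for all $L$, correspond to the classes of $\rho$. Moreover $r_L=\rk C_\rho$, and the ring of invariants is $H^*(BC_\rho)$. Substituting in (\ref{almost}) proves Theorem \ref{thm}.

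\section{Examples and applications}\label{sec:ex}

We begin with the ordinary Nahm equation, which serves as a comparison. We then count the octonionic states and turn to $p\geq3$.

\subsection{The Nahm equation}\label{sec:nahm}

For $p=2$, $d=3$ we have $W=\langle X^1,[X^2,X^3]\rangle$. By (\ref{linear}), $\HH$ is the compactly supported cohomology of the variety of commuting pairs in $\g$, shifted by $n$. The one-point compactification of this variety is a rational homology sphere of dimension $2r$ \cite[Appendix A]{AGG}. Therefore
\begin{equation}
\HH=\C[-n-2r]~.
\end{equation}
The massive model has one classical vacuum orbit for each embedding of $su(2)$ \cite{BHP}. By Proposition \ref{mass}, exactly one quantum ground state survives, for every $G$ and every $m>0$.

\subsection{Counting octonionic states}

Let $d=7$ and let $\g$ be semisimple. The group $C_\rho$ is finite exactly when $\rho$ corresponds to a distinguished nilpotent orbit. By the first spectral sequence in (\ref{ss}), $\HH$ and $\HH_G$ agree in their lowest nonzero degree. Theorem \ref{thm} then gives
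\begin{equation}\label{bottom}
\HH^k=0\quad(k<3n)~,\qquad \dim\HH^{3n}=|\Dist\GG|~.
\end{equation}
This number is $1$ for $SU(N)$, and it is $2,4,3,6,11$ for $G_2,F_4,E_6,E_7,E_8$. The same numbers appear in the count by Kac and Smilga \cite{KacS} of the vacua of a different model, the Yang-Mills mechanics with sixteen supercharges.

For a compact group $C$ write $h_C(q)=\sum_k q^k\dim H^{2k}(BC)$, and define
\begin{equation}\label{P}
P(q)=\frac1{h_G(q)}\sum_\rho q^{2\rk C_\rho}\,h_{C_\rho}(q)~.
\end{equation}
By (\ref{ss}), the Poincar\'e series of $\HH_G$ is bounded term by term by that of $R\otimes\HH$. Using Theorem \ref{thm} and (\ref{bottom}), we obtain
\begin{equation}\label{ineq}
\dim\HH\;\geq\;\sum_kq^{(k-3n)/2}\dim\HH^k\;\geq\;P(q)~,\qquad 0<q<1~.
\end{equation}

\begin{proposition}\label{count}
The octonionic model has a single state if and only if $\g$ is a sum of copies of $su(2)$. For $G=SU(N)$ the bounds (\ref{bounds}) hold.
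\end{proposition}

For $su(2)$ we find a single state directly in Section \ref{sec:M}, and sums follow by multiplicativity. For the converse, expand (\ref{P}) at $q=1$. The term $\rho$ vanishes there to order $r-\rk C_\rho$, and the term $\rho=0$ is $q^{2r}$. The terms with $\rk C_\rho=r-1$ correspond to the Weyl orbits of roots. For these, $\Gamma_L$ is the stabilizer of the root, so Molien's formula gives $(1-q)$ times the size of the orbit, to leading order. There are $n-r$ roots, hence
\[
P(q)=1+(n-3r)(1-q)+O\big((1-q)^2\big)~.
\]
Unless $\g$ is a sum of copies of $su(2)$, we have $n>3r$, and (\ref{ineq}) gives $\dim\HH>1$.

Now let $G=SU(N)$. The classes of $\rho$ are the partitions of $N$. Suppose that a partition has $m_j$ parts equal to $j$ and $\ell$ parts in all, and put $(q)_m=\prod_{k=1}^m(1-q^k)$. Then
\[
\rk C_\rho=\ell-1~,\qquad h_{C_\rho}(q)=\frac{1-q}{\prod_j(q)_{m_j}}~.
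\]
By Euler's identity, Theorem \ref{thm} for all $N$ is summarized by
\begin{equation}\label{product}
1+\frac{q^2}{1-q}\sum_{N\geq1}x^N\sum_kq^k\dim\HH_{SU(N)}^{3(N^2-1)+2k}=\prod_{j\geq1}\prod_{k\geq2}\frac1{1-x^jq^k}~.
\end{equation}
This is the character of a bosonic Fock space with one tower of states for each cluster size $j$.

\medskip\noindent{\it The lower bound.} MacMahon's formula for the $q$-multinomial coefficients turns (\ref{P}) into
\begin{equation}\label{PN}
P(q)=\sum_{\ell=1}^Nq^{2(\ell-1)}\prod_{j=\ell+1}^N(1-q^j)\sum_{a_1+\dots+a_\ell=N}q^{\mathrm{inv}(a)}~.
\end{equation}
Here the $a_i$ are positive integers, and $\mathrm{inv}(a)$ counts the pairs $i<j$ with $a_i>a_j$. For $N=2,3,4$ this gives $1$, $\,1+q^4-q^6$ and $1+q^2-q^8$.

All terms of (\ref{PN}) are positive for $0<q<1$. Keep only $\ell=\lceil N/2\rceil$ and choose $q^\ell=1/4$. The first factor is at least $1/16$, and the product is at least $(3/4)^{N/2}$. The inner sum has $\binom{N-1}{\ell-1}\geq2^{N-1}/N$ terms. A sequence and its reverse have at most $\ell(\ell-1)/2$ inversions together, so by convexity the average of $q^{\mathrm{inv}(a)}$ is at least $q^{\ell(\ell-1)/4}\geq2^{-N/4}$. Multiplying these estimates gives $P(q)\geq(9/2)^{N/4}/(32N)$.

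\medskip\noindent{\it The upper bound.} Here we need the action of $R=\C[p_2,\dots,p_N]$, where the $p_k$ are the power sums. In (\ref{dec}), the part of degree $j$ of $S_L$ has perverse degree $j+r_L$ and contributes to $H^*_c(M,\F)$ in degree $j+4r_L$. An element of $R$ of degree $b$ raises the cohomological degree by $b$ and the perverse degree by at most $b$. So it cannot lower their difference $3r_L$, and the summands with $r_L\geq r_0$ form a submodule for each $r_0$.

On the associated graded module, $R$ acts through morphisms of perverse sheaves. These preserve each $L$ and are given by $\Gamma_L$-equivariant maps on $V_L\otimes S_L$. The action can be read off at a generic point of $\z_L^3$, where (\ref{local}) gives
\[
\F\cong\C_{\z_L^3}[2r_L]\boxtimes\F_{[L,L]}\otimes S_L~.
\]
The part of the perverse cohomology of $\F_{[L,L]}$ supported at the vertex is $V_L$. It lies in a single degree, so $H^{>0}(B[L,L])$ annihilates it. Thus $R$ acts on $V_L\otimes S_L$ by restriction of polynomials to $\z_L$.

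Let $L$ have blocks of sizes $a_1,\dots,a_\ell$. On $\z_L$ the power sums are $p_k=\sum_ia_ix_i^k$, with $p_1=0$. Since the $a_i$ are positive, the Vandermonde determinant shows that $p_2,\dots,p_\ell$ vanish together only at the origin. So $S_L$ is free over $\C[p_2,\dots,p_\ell]$, and so is the graded direct summand $U=(V_L\otimes S_L)^{\Gamma_L}$. The Poincar\'e series of $U$ shows that its rank is $\ell!/\prod_jm_j!$. The Koszul complex of the remaining $N-\ell$ generators then gives
\[
\dim\mathrm{Tor}^R(U,\C)\leq2^{N-\ell}\,\frac{\ell!}{\prod_jm_j!}~.
\]
Summing over partitions and using the second spectral sequence in (\ref{ss}),
\[
\dim\HH\leq\sum_{\ell=1}^N\binom{N-1}{\ell-1}2^{N-\ell}=3^{N-1}~.
\]
This completes the proof of Proposition \ref{count}.

\subsection{$p$-algebras and the M2-M5 system}\label{sec:M}

For $p\geq3$, a positive definite $p$-algebra is a direct sum of an abelian one and copies of $A_{p+1}=\R^{p+1}$, whose structure constants are proportional to the epsilon tensor \cite{class}. By multiplicativity it suffices to treat $A_{p+1}$. The argument also covers $A_3=su(2)$.

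Write $X$ as $p+1$ vectors $v_0,\dots,v_p\in\R^d$. Then $W$ is a nonzero multiple of $\phi(v_0,\dots,v_p)$, which is, up to sign, the inner product of $v_0$ with the cross product of the other vectors. That cross product is nonzero exactly when $v_1,\dots,v_p$ are independent. So $E_+$ is a bundle of open half-spaces over the space of $p$-frames, and it is homotopy equivalent to the Stiefel manifold $V_p(\R^d)$. By (\ref{dual}),
\begin{equation}
\HH^k\cong\widetilde H_{d(p+1)-k-1}\big(V_p(\R^d)\big)~.
\end{equation}
For a volume form, $V_p(\R^d)=SO(d)$ and there are $2^{\lfloor d/2\rfloor}-1$ states. The cases relevant to membranes are the following.
\begin{center}
\begin{tabular}{l|c|c|c}
equation & $(p,d)$ & rational homology of $E_+$ & degrees of the states\\ \hline
Nahm & $(2,3)$ & $S^3$ & $5$\\
octonionic Nahm & $(2,7)$ & $S^{11}$ & $9$\\
Basu-Harvey & $(3,4)$ & $S^3\times S^3$ & $9,\ 12,\ 12$\\
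Cayley Basu-Harvey & $(3,8)$ & $S^7\times S^{11}$ & $13,\ 20,\ 24$
\end{tabular}
\end{center}
The second line is an independent check of Theorem \ref{thm}. A single state of degree $9$ makes $\HH_G$ a free module with degrees $9,13,17,\dots$. In (\ref{main}) the nonzero $\rho$ gives degree $9$, and $\rho=0$ gives $13,17,\dots$.

The last line is the model that \cite{BTZ} associate to M2-branes ending on an M5-brane wrapped on a Cayley cycle. To reach arbitrary rank one can use the Lorentzian 3-algebra $\g\oplus\R^{1,1}$ built on a nonabelian compact Lie algebra $\g$ \cite{lor}. The definition of $\HH$ and Proposition \ref{cone} for $m=0$ do not require positivity. Up to sign,
\[
W=\tfrac16\,\phi_{\mu\nu\rho\sigma}\,x^\mu\langle X^\nu,[X^\rho,X^\sigma]\rangle~,
\]
where $x\in\R^d$ is the component along one null direction, the other null component drops out, and $d=4$ or $8$.

For a unit vector $x$, the form $\iota_x\phi$ is the 2-fold cross product on $x^\perp$. So $E_+$ is a bundle over $S^{d-1}$, associated with $SO(4)\to S^3$ or $Spin(7)\to S^7$. Its fibre is homotopy equivalent to the set $E'_+$ of the $p=2$ model for $\g$ in dimension $d-1$. Since $\pi_2(SO(3))=0$ and $\pi_6(G_2)=\mathbb Z_3$, the bundle becomes trivial after pull-back by a map of nonzero degree. The differential in its Wang sequence therefore vanishes rationally, and $E_+$ has the rational homology of $S^{d-1}\times E_+'$. If $\HH'$ is the state space of the $p=2$ model, (\ref{dual}) gives
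\begin{equation}
\dim\HH=2\dim\HH'+1~.
\end{equation}
The Lorentzian Basu-Harvey model thus has three states for every such $\g$. The Cayley model with $\g=su(N)$ has exponentially many.

\section{Further directions}\label{sec:end}

We have found the state space of the models of \cite{BTZ} in closed form for all positive definite algebras and real cross products with $p\geq2$, with one exception. For the octonionic model it is the equivariant state space that we know completely. For $\HH$ itself we have the lowest degree (\ref{bottom}) and the bounds of Proposition \ref{count}. We have not determined the other Betti numbers or the exact growth rate. This requires the extensions between the summands of (\ref{almost}) as $R$-modules.

Our results also bear on the proposal of \cite{BTZ} to use these models as a regularization of topological membranes. The Nahm model has one state at every $N$. In the octonionic model, Theorem \ref{thm} gives $\dim\HH_G^{3n+4}=\lfloor N/2\rfloor$, and then (\ref{ss}) gives $\dim\HH^{3n+4}\geq\lfloor N/2\rfloor-1$. So the state space does not stabilize, even at a fixed distance from its lowest degree. The product (\ref{product}) suggests that a large $N$ limit should be sought for single clusters.

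Finally, the proof did not use a classification of the octonionic Nahm poles. It would be interesting to recover (\ref{main}) from the Morse complex that they generate. We also leave open which classes in $\HH$ have normalizable harmonic representatives at $m=0$.

\appendix

\section{Schwartz forms and ground states}\label{app:A}

For an open semialgebraic set $U\subset E$, let $\Sw(U)$ be the Schwartz forms that vanish with all derivatives outside $U$. This space is invariant under Nash (smooth semialgebraic) diffeomorphisms, and its $\dd$-cohomology is $H^*_c(U)$ \cite{AG}. For a real polynomial $f$, there is $c>0$ such that $f$ is a Nash trivial fibration over $(c,\infty)$ and over $(-\infty,-c)$ \cite{CS}. For homogeneous $f$ the trivialization is given by dilations.

\medskip\noindent{\it Proof of Proposition \ref{cone}.} Take $f=W_m$ and cover $E$ by
\[
U_-=\{f<-c\}~,\qquad U_0=\{|f|<c+1\}~,\qquad U_+=\{f>c\}~.
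\]
A partition of unity depending only on $f$ gives the exact sequence of $Q_m$-complexes
\[
0\to\Sw(U_0\cap U_-)\oplus\Sw(U_0\cap U_+)\to\Sw(U_-)\oplus\Sw(U_0)\oplus\Sw(U_+)\to\Sw(E)\to0~.
\]

On $U_\pm$ use the coordinate $u=f$ and the fibre $Y_\pm$, so that $Q_m=\dd_Y+\dd u\wedge(\partial_u+1)$. On Schwartz functions of $u\in\R$, the operator $\partial_u+1$ has the inverse
\[
a(u)\;\longmapsto\;\int_{-\infty}^ue^{v-u}a(v)\,\dd v~.
\]
This inverse preserves the functions supported in $[c,\infty)$, so $\Sw(U_+)$ is acyclic. For the intervals $(-\infty,-c)$ and $(-c-1,-c)$, it preserves the support of $a$ in the interval exactly when $\int e^va\,\dd v=0$. Hence integration against $e^u$ is a quasi-isomorphism to $\Sw(Y_-)[-1]$, both from $\Sw(U_-)$ and from $\Sw(U_0\cap U_-)$. The inclusion between these two complexes is therefore a quasi-isomorphism.

It follows that $\Sw(E)$ is quasi-isomorphic to $\Sw(U_0)/\Sw(U_0\cap U_+)$. On $U_0$ the function $f$ is bounded, so multiplication by $e^f$ preserves Schwartz forms and turns $Q_m$ into $\dd$. The cohomology is thus $H_c^*(\{-c-1<f\leq c\})$. The set $\{f\leq-c-1\}$ is a product with a closed half-line, so this equals $H_c^*(\{f\leq c\})$.

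Finally, $\{f\leq c\}$ contains $E_-$ as a closed subset. The complement meets each ray on which $W>0$ in a half-open segment, whose endpoint varies continuously. It has no compactly supported cohomology, and we obtain $H^*_c(E_-)$.

For $p=2$, the maps used are extension by zero, multiplication by $e^f$, and restriction to closed invariant sets. They commute with $G$ and with $\iota_\xi$. By the first spectral sequence in (\ref{ss}) they also induce isomorphisms in equivariant cohomology. \hfill$\square$

\medskip\noindent{\it Proof of Proposition \ref{mass}.} We first show that $|\nabla W_m|\geq m|X|/2$ outside a compact set. If this fails at $X$, then
\[
|\nabla W|\leq\tfrac32m|X|~,\qquad (p+1)W=\langle X,\nabla W\rangle\geq\tfrac12m|X|^2~.
\]
At the unit vector $X/|X|$ this gives $|\nabla W|\leq c_1|X|^{1-p}$ and $W\geq c_2|X|^{1-p}$, with positive constants $c_1,c_2$. On the unit sphere, the \L{}ojasiewicz gradient inequality, Euler's identity and compactness give $|W|^\vartheta\leq c_3|\nabla W|$ for some $\vartheta<1$. Together these inequalities bound $|X|$.

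The Hamiltonian is $H=-\Delta+|\nabla W_m|^2+\mathcal M$, where $\mathcal M$ is a matrix linear in the Hessian of $W_m$. We have $|\mathcal M|\leq c_4|X|^{p-1}+\mathrm{const}$, with $c_4$ independent of $m$. Under the hypotheses, the total potential is therefore bounded below by $\epsilon|X|^2-\mathrm{const}$ for some $\epsilon>0$. So $H$ is essentially self-adjoint with compact resolvent.

Suppose that $\Psi$ lies in the domain of $H$ and $H\Psi\in\Sw(E)$. Pair $H\Psi$ with $\eta^2\Psi$, where $\eta=\min\big((1+|X|^2)^k,T\big)$. The function $|\nabla\log\eta|$ is bounded uniformly in $T$, so the lower bound on the potential controls $\|\eta\Psi\|$ uniformly in $T$. Thus $\Psi$ decays faster than any power in the $L^2$ sense. Elliptic estimates on unit balls, with polynomially bounded coefficients, then give $\Psi\in\Sw(E)$.

Consequently $\Sw(E)=\ker H\oplus H\Sw(E)$, and $H$ is invertible on the second summand. That summand is acyclic, because $H=\{Q_m,Q_m^\dagger\}$. So $\ker H$ is the cohomology of $Q_m$, and Proposition \ref{cone} concludes the proof. \hfill$\square$

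\section{Quotients, vanishing cycles and nilpotent orbits}\label{app:B}

We state here the known results used in Section \ref{sec:oct}, in its notation.

\medskip\noindent{\bf (B1) Kempf-Ness retraction} \cite{Neeman}. The map $\mathcal D^{-1}(0)/G\to M$ is a homeomorphism. There is a $G$-equivariant deformation retraction of $\g_\C^3$ onto $\mathcal D^{-1}(0)$ that preserves the fibres over $M$.

\medskip\noindent{\bf (B2) Vanishing cycles} \cite{KaS}. For a constructible complex $\mathcal K$ put
\[
\varphi_w\mathcal K=\big(\Gamma_{\{\Rea w\geq0\}}\mathcal K\big)\big|_{w=0}~.
\]
This functor preserves perverse sheaves, and it commutes with Verdier duality and with finite push-forward. On a smooth space, $\varphi_w\C$ is supported on the critical locus. The functor also commutes with $\pi_*$ \cite[Appendix A]{Kinjo}.

\medskip\noindent{\bf (B3) Cohomological integrality} \cite[Theorem 1.2.7]{BDIKP}. The representation $\g_\C^3$ is orthogonal, and $L$ acts on $\lv^3$ with its centre as generic stabilizer. For the stack $[\g_\C^3/\GG]$ the theorem therefore reads
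\[
\PP\cong\bigoplus_L\big(g_{L*}IC_{M_L}\otimes S_L\otimes\mathrm{sgn}_L\big)^{\Gamma_L}[-r_L]~.
\]
Here $L$ runs over conjugacy classes of Levi subgroups, $IC$ is the perverse intersection complex, and $\mathrm{sgn}_L$ is a character of $\Gamma_L$ with values $\pm1$. Only finitely many summands lie below any given degree, so statements about bounded complexes apply to $\PP$ term by term.

\medskip\noindent{\bf (B4) Dimensional reduction} \cite{KS}, \cite[Appendix A]{DavCrit}. The function $w$ is linear in $Z_3$. The push-forward of $\varphi_w\C$ along $(Z_1,Z_2,Z_3)\mapsto(Z_1,Z_2)$ is $\omega_{\mathcal C}[-4n]$, where $\omega_{\mathcal C}$ is the dualizing complex of the commuting variety $\mathcal C=\{[Z_1,Z_2]=0\}$. The isomorphism is $\GG$-equivariant.

\medskip\noindent{\bf (B5) Bala-Carter theory} \cite{CM}. A nilpotent element of $\lv$ is distinguished if every semisimple element of $\lv$ commuting with it is central. The minimal Levi subalgebras containing a given $x\in\g_\C$ are the centralizers of the maximal tori of its stabilizer, so they are conjugate under that stabilizer. In such a subalgebra $x=t+e$, with $t\in\z_L$ and $e$ distinguished. This gives a bijection
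\[
\bigsqcup_L\,(\z_L\times\Dist L)/\Gamma_L\;\longrightarrow\;\{\text{adjoint orbits in }\g_\C\}~.
\]
The orbits with $t=0$ correspond, by the theorems of Jacobson-Morozov and Kostant, to the classes of $\rho:su(2)\to\g$. Under this correspondence $\z_L$ is a Cartan subalgebra of the complexification of $C_\rho$. By the uniqueness up to conjugacy of $sl_2$-triples through $e$, the normalizer of $\z_L$ in that group acts on $\z_L$ as the stabilizer in $\Gamma_L$ of the orbit of $e$. The invariants of this stabilizer in $S_L$ form $H^*(BC_\rho)$.

\end{document}
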